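\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Linear equations in two recurrence sequences]{An elementary proof of effective finiteness for linear equations in two recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(U_n)$ and $(V_m)$ be simple integer linear recurrence sequences with multiplicatively independent dominant roots. Ziegler proved that, under a dominance condition on the coefficients, the solutions of
$$a_1U_{n_1}+\cdots+a_kU_{n_k}=b_1V_{m_1}+\cdots+b_\ell V_{m_\ell}$$
can be bounded effectively. We give a short, self-contained proof which quotes no lower bound for linear forms in logarithms. It uses Dirichlet's approximation theorem, the binomial theorem, and Liouville's inequality for a single determinant.
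\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $(U_n)_{n\geq0}$ be a sequence of integers satisfying a recurrence $U_{n+d}=c_1U_{n+d-1}+\dots+c_dU_n$ with integer coefficients. It is \emph{simple} if the roots $\alpha_1,\dots,\alpha_d$ of $X^d-c_1X^{d-1}-\dots-c_d$ are distinct. In this case
\begin{equation}\label{eq:Binet}
U_n=u_1\alpha_1^n+\dots+u_d\alpha_d^n
\end{equation}
with algebraic numbers $u_i$, and we call $\alpha_1$ the \emph{dominant root} if $u_1\neq0$ and $|\alpha_1|>|\alpha_i|$ for all $i>1$. Given two such sequences and non-zero integers $a_i,b_j$, we are concerned with the equation
\begin{equation}\label{eq:main}
a_1U_{n_1}+\cdots+a_kU_{n_k}=b_1V_{m_1}+\cdots+b_\ell V_{m_\ell}.
\end{equation}

Senge and Straus \cite{SS} showed that only finitely many integers have a bounded number of non-zero digits in two multiplicatively independent bases. Stewart \cite{St} made this effective by cutting both expansions at a long run of zeros and applying Baker's theory to the leading parts; see also Luca \cite{Lu}. Ziegler \cite{Z} obtained an effective result for \eqref{eq:main} by an induction in which each step uses the theorem of Baker and W\"ustholz \cite{BW} for three logarithms. Recent treatments of related problems by Karimov et al.\ \cite{KLNOW}, Nieuwveld \cite{N} and Stephan \cite{Ste} also rely on Baker's theory. Baccetti \cite{Bac} gives a far more general cancellation bound, which depends on a deep arithmetic Jacobian theorem.

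Our purpose is to prove Ziegler's theorem from first principles. The proof has two parts of about a page each. The first is Stewart's cutting argument, arranged so that dominance is needed only to see that certain sums are non-zero. This removes the recursive computation of dominance constants in \cite[Proposition 1]{Z}. The second is a direct proof of the one Diophantine inequality that we need, Theorem \ref{th:approx} below. It replaces both the Baker--W\"ustholz theorem and the separate discussion of vanishing linear forms.

The statement of Theorem \ref{th:approx} is not new: it is essentially a special case of a theorem of Baker \cite{Ba}. Other approaches are due to Bombieri \cite{Bo} (the Thue--Siegel principle), to Bilu and Bugeaud \cite{BB} (linear forms in two logarithms), and to Calegari, Dimitrov and Tang \cite{CDT} (holonomy bounds). Like them, we first use Dirichlet's theorem to extract a high power of a single number $\xi$. This is Bombieri's reduction, which is traced back to Stark in \cite{CDT}. We then use an interpolation determinant in the manner of Laurent \cite{La,LMN}, with Feldman's binomial polynomials. That numbers close to $1$ give better estimates is also classical, see Shorey \cite{Sh}. Our observation is that $\xi$ can be taken so close to $1$ that the functions $R_0(x)+R_1(x)\xi^x$, with polynomials $R_0,R_1$, suffice. The zero estimate then reduces to a comparison of leading coefficients, and the analytic estimate reduces to the binomial theorem.

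The results are stated in the next section. Sections \ref{Sec:Growth} and \ref{Sec:Aux} contain the few facts on dominance and on heights that we use. In Section \ref{Sec:Deduction} we deduce Ziegler's theorem from Theorem \ref{th:approx}, which is proved in Section \ref{Sec:Proof}. Section \ref{Sec:Numeration} is a supplement on the size of the bounds.

\section{Notation and statement of the results}\label{Sec:Notations}

Following \cite{Z}, a tuple $(a_1,\dots,a_k)$ of non-zero integers \emph{admits dominance} for $(U_n)$ if there is a $\delta>0$ such that
$$|a_1U_{n_1}+\dots+a_kU_{n_k}|\geq\delta|U_{n_1}|\qquad\text{whenever } n_1>\dots>n_k\geq0.$$
We do not assume that $\delta$ is known. We write $A=\max_{i,j}\{|a_i|,|b_j|\}$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1]{Z}}]\label{th:finiteness}
Let $(U_n)$ and $(V_m)$ be simple linear recurrence sequences over the integers whose dominant roots $\alpha$ and $\beta$ are multiplicatively independent. Let $(a_1,\dots,a_k)$ and $(b_1,\dots,b_\ell)$ admit dominance for $(U_n)$ and $(V_m)$ respectively. Then all solutions of \eqref{eq:main} with $n_1>\dots>n_k\geq0$ and $m_1>\dots>m_\ell\geq0$ satisfy $\max\{n_1,m_1\}\leq N$, where $N$ is effectively computable in terms of the two sequences, $A$ and $k+\ell$.
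\end{theorem}

In \cite{Z} the sequences are also assumed to be non-degenerate. We shall not need this.

Ziegler also gives a bound that is explicit in the number of terms, in the setting of numeration systems. For a recurrence sequence $G=(G_n)$ of positive integers with $G_0=1$ and $G_n\to\infty$, let $H_G(x)$ be the number of non-zero digits in the greedy expansion $x=\sum_n e_nG_n$ of a positive integer $x$.

\begin{theorem}[{cf.\ \cite[Theorem 2]{Z}}]\label{th:Numeration}
In Theorem \ref{th:finiteness} one can take $N=(CM\log M)^{M-1}$, where $M=k+\ell$ and $C$ is effectively computable in terms of the two sequences and $A$. If the base sequences $G$ and $G'$ satisfy the hypotheses on the sequences in Theorem \ref{th:finiteness}, then $H_G(x)+H_{G'}(x)\leq M$ implies $\log x\leq(\tilde CM\log M)^{M-1}$, with $\tilde C$ effectively computable in terms of $G$ and $G'$.
\end{theorem}

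For this supplement, and only there, we quote the Baker--W\"ustholz theorem, as \cite{Z} does. Theorem \ref{th:finiteness} rests on the next statement, in which $h$ is the absolute logarithmic height.

\begin{theorem}\label{th:approx}
Let $F\subset\R$ be a number field, and let $\alpha,\beta\in F$ be multiplicatively independent with $|\alpha|,|\beta|>1$. For $0<\eps\leq1$ there is a number $\kappa(\eps)$, effectively computable in terms of $F,\alpha,\beta$ and $\eps$, such that for all $\gamma\in F^*$ and all integers $n\geq1$ and $m$,
$$\left|\gamma\alpha^{-n}\beta^m-1\right|\leq e^{-\eps n}\qquad\text{implies}\qquad n\leq\kappa(\eps)\,(1+h(\gamma)).$$
\end{theorem}

Note that the case $\gamma\alpha^{-n}\beta^m=1$ is included.

\section{A note on the dominance condition}\label{Sec:Growth}

Assume the hypotheses of Theorem \ref{th:finiteness}. The root $\alpha$ is real, because $\bar\alpha$ is a root of the same modulus. It is a non-zero algebraic integer with no larger conjugate, and $\alpha\neq\pm1$ by multiplicative independence. Hence $|\alpha|>1$. The same holds for $\beta$. By \eqref{eq:Binet} there is an effectively computable $\sigma\in(0,1)$ with
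\begin{equation}\label{eq:growth}
U_n=u\alpha^n+O\bigl(|\alpha|^{(1-\sigma)n}\bigr),\qquad V_m=v\beta^m+O\bigl(|\beta|^{(1-\sigma)m}\bigr),
\end{equation}
where the implied constants are effective and $u,v$ are non-zero algebraic numbers. They are real, being the limits of $U_n/\alpha^n$ and $V_m/\beta^m$.

\begin{lemma}\label{lem:nonzero}
If $1\leq q\leq k$ and $n_1>\dots>n_k\geq0$, then $a_1\alpha^{n_1}+\dots+a_q\alpha^{n_q}\neq0$. The analogous statement holds for $(b_1,\dots,b_\ell)$ and $\beta$.
\end{lemma}

\begin{proof}
This is the easy direction of \cite[Proposition 1]{Z}. Suppose that the sum vanishes. Then \eqref{eq:growth} gives
$$\sum_{i\leq q}a_iU_{n_i+x}+\sum_{i>q}a_iU_{n_i}=o(|\alpha|^x)\qquad(x\to\infty),$$
whereas $|U_{n_1+x}|\sim|u||\alpha|^{n_1+x}$. This contradicts dominance.
\end{proof}

\section{Auxiliary facts on heights}\label{Sec:Aux}

Let $F\subset\R$ be a number field of degree $D$. For $x,y\in F^*$ and $n\in\Z$ we have $h(xy)\leq h(x)+h(y)$ and $h(x^n)=|n|h(x)$, as well as Liouville's inequality
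\begin{equation}\label{eq:Liouville}
\bigl|\log|x|\bigr|\leq Dh(x).
\end{equation}
For a non-zero $\Phi\in\Z[X_1,\dots,X_q]$ let $\|\Phi\|$ be the sum of the absolute values of its coefficients. Then
\begin{equation}\label{eq:poly}
h(\Phi(x_1,\dots,x_q))\leq\log\|\Phi\|+\sum_{i=1}^q(\deg_{X_i}\Phi)\,h(x_i).
\end{equation}
These facts follow at once from the definition of $h$, the product formula, and the triangle inequality at each place; see \cite[Chapter 3]{W}.

Let $\alpha,\beta,\mu\in F^*$ with $|\beta|>1$, and let $y=\mu\alpha^i\beta^j$ with $i,j\in\Z$. By \eqref{eq:Liouville} we have $|j|\log|\beta|\leq\bigl|\log|y|\bigr|+Dh(\mu\alpha^i)$. Inserting this into $h(y)\leq h(\mu\alpha^i)+|j|h(\beta)$ gives
\begin{equation}\label{eq:size}
h(y)\leq C_0\Bigl(h(\mu)+|i|+\bigl|\log|y|\bigr|\Bigr),\qquad C_0=(1+h(\alpha))\Bigl(1+\frac{Dh(\beta)}{\log|\beta|}\Bigr).
\end{equation}

\section{Deduction of Theorem \ref{th:finiteness} from Theorem \ref{th:approx}}\label{Sec:Deduction}

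We take $F=\Q(\alpha,\beta,u,v)$. In this section and in Section \ref{Sec:Numeration}, the constants $c,C_1,C_2$ and all implied constants are effective and depend only on the two sequences and on $A$.

Fix a solution of \eqref{eq:main} and write $n=n_1$ and $m=m_1$. By symmetry we may assume that $|\beta|^m\leq|\alpha|^n$. Then $m\ll n$, so it suffices to bound $n$, and we may assume that $n\geq3$. Consider the numbers $1$ and $n$, together with those of the differences
$$n-n_2,\ \dots,\ n-n_k,\qquad m-m_2,\ \dots,\ m-m_\ell$$
which do not exceed $n$. Arrange their distinct values as
$$1=t_0<t_1<\dots<t_r=n,\qquad r\leq k+\ell-1.$$

\begin{lemma}\label{lem:gap}
There are constants $0<c\leq1\leq C_1$ with the following property. For any two consecutive members $t<T$ of this list there is a $\gamma\in F^*$ such that
$$1+h(\gamma)\leq C_1t\qquad\text{and}\qquad\left|\gamma\alpha^{-n}\beta^m-1\right|\leq e^{C_1t-cT}.$$
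\end{lemma}

\begin{proof}
Put
$$P=u\sum_{n-n_i\leq t}a_i\alpha^{n_i-n},\qquad Q=v\sum_{m-m_j\leq t}b_j\beta^{m_j-m}.$$
Both numbers are non-zero by Lemma \ref{lem:nonzero}. The two sums are polynomials in $\alpha^{-1}$ and $\beta^{-1}$ of degree at most $t$, with integer coefficients bounded by $A$. So \eqref{eq:poly} gives $h(P),h(Q)\ll t$.

Every omitted term has $n-n_i\geq T$ or $m-m_j\geq T$ respectively. Inserting \eqref{eq:growth} into \eqref{eq:main} and summing geometric series, we obtain
$$|Q\beta^m-P\alpha^n|\ll|\alpha|^{n-T}+|\beta|^{m-T}+|\alpha|^{(1-\sigma)n}+|\beta|^{(1-\sigma)m}\ll|\alpha|^ne^{-cT}$$
with $c=\min\{1,\sigma\log|\alpha|,\log|\beta|\}$, because $|\beta|^m\leq|\alpha|^n$ and $T\leq n$. Now divide by $|P\alpha^n|$, note that $|P|^{-1}\leq e^{Dh(P)}$ by \eqref{eq:Liouville}, and take $\gamma=Q/P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finiteness}]
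Let $t<T$ be consecutive members of the list, and suppose that $n\leq\rho T$ for some $\rho\geq1$. If $C_1t\geq cT/2$, then $n\leq(2C_1\rho/c)t$. Otherwise Lemma \ref{lem:gap} gives $|\gamma\alpha^{-n}\beta^m-1|\leq e^{-cT/2}\leq e^{-cn/(2\rho)}$, and Theorem \ref{th:approx} applies. In both cases
$$n\leq g(\rho)\,t,\qquad\text{where}\quad g(\rho)=C_1\max\Bigl\{\frac{2\rho}c,\ \kappa\Bigl(\frac c{2\rho}\Bigr)\Bigr\}\geq\rho.$$
We start with $t_r=n$ and $\rho=1$, and descend to $t_0=1$. This shows that $n$ is at most the value at $1$ of the $(k+\ell-1)$-th iterate of $g$, which is effectively computable.
\end{proof}

\section{Proof of Theorem \ref{th:approx}}\label{Sec:Proof}

Let $D=[F:\Q]$, let $C_0\geq1$ be as in \eqref{eq:size}, and put $w=\lceil31DC_0/\eps\rceil$. Dirichlet's approximation theorem, applied to $w\log|\alpha|/\log|\beta|$, provides effectively bounded even integers $K>0$ and $p$ such that
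$$\xi=\alpha^{wK}\beta^{-p}\qquad\text{satisfies}\qquad|\xi-1|\leq e^{-w^2}.$$
By multiplicative independence, $\xi\neq1$. We claim that $\kappa(\eps)=(w^2K)^2$ is admissible.

Suppose, to the contrary, that $\omega=\gamma\alpha^{-n}\beta^m$ satisfies $|\omega-1|\leq e^{-\eps n}$ and that $n>(w^2K)^2(1+h(\gamma))$. Put
$$L=\Bigl\lfloor\frac n{w^2K}\Bigr\rfloor,\qquad S=KL,\qquad\eta=\xi^{wL}\omega=\gamma\,\alpha^{w^2S-n}\beta^{m-pwL}.$$
Then $0\leq n-w^2S<w^2K$ and $h(\gamma)+w^2K\leq n/(w^2K)\leq2L$. Both $\xi$ and $\omega$ lie within $1/2$ of $1$, so their logarithms are at most $1$ in absolute value. Hence \eqref{eq:size} gives
\begin{equation}\label{eq:xi-eta}
\begin{split}
h(\xi)&\leq C_0(wK+1)\leq2C_0wK,\\
h(\eta)&\leq C_0(h(\gamma)+w^2K+wL+1)\leq2C_0wL.
\end{split}
\end{equation}

\medskip
\noindent\textbf{Step 1: Numbers of small height which are close to the values of a polynomial.}
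Let $E$ be the set of integers
$$x=i+jwL\qquad(0\leq i\leq3L,\quad0\leq j<K).$$
Since $w>3$, these integers are distinct and satisfy $0\leq x<wS$. For $x\in E$ put
$$z_x=\xi^i\eta^j=\xi^x\omega^j.$$
The first expression and \eqref{eq:xi-eta} show that
\begin{equation}\label{eq:height-z}
h(z_x)\leq3L\,h(\xi)+K\,h(\eta)\leq8C_0wS.
\end{equation}
We compare the second expression with the polynomial $f(X)=\sum_{s=0}^{S-1}\binom Xs(\xi-1)^s$, of degree less than $S$. By the binomial theorem, $|\xi^x-f(x)|\leq2^x|\xi-1|^S$ and $|\omega^j-1|\leq2^j|\omega-1|$. As $0<\xi<2$, $j\leq x<wS$ and $n\geq w^2S$, it follows that
\begin{equation}\label{eq:close}
|z_x-f(x)|\leq4^xe^{-\eps n}+2^xe^{-w^2S}\leq4^{wS}e^{-\eps w^2S}.
\end{equation}
The contradiction will come from playing the factor $w^2$ in \eqref{eq:close} against the factor $w$ in \eqref{eq:height-z}.

\medskip
\noindent\textbf{Step 2: A matrix of full rank.}
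Consider the matrix with $3S$ columns whose row with index $x\in E$ is
$$\left(\binom x0,\dots,\binom x{2S-1},\ \binom x0z_x,\dots,\binom x{S-1}z_x\right).$$
We show that it has rank $3S$. Otherwise there are $R_0,R_1\in\R[X]$, not both zero, with $\deg R_0<2S$, $\deg R_1<S$ and
$$R_0(x)=R_1(x)z_x\qquad\text{for all }x\in E.$$
Since $|E|>3S$ and $z_x\neq0$, neither polynomial is zero. For the $3S$ elements $x\in E$ with $i<3L$ we have $x+1\in E$ and $z_{x+1}=\xi z_x$. Each of them is therefore a root of
$$R_0(X+1)R_1(X)-\xi R_0(X)R_1(X+1).$$
This polynomial has degree less than $3S$, so it vanishes identically. Comparing leading coefficients gives $\xi=1$, which is false.

\medskip
\noindent\textbf{Step 3: Two estimates for one determinant.}
Choose $3S$ rows with determinant $\Delta\neq0$. Replacing each $z_x$ in these rows by an indeterminate $Z_x$, we can write $\Delta=\Phi((z_x)_x)$. The polynomial $\Phi$ has integer coefficients, is homogeneous of degree $S$, and has degree at most $1$ in each of its $3S$ variables. The binomial coefficients in row $x$ have sum at most $2^{x+1}\leq2^{wS}$, so $\|\Phi\|\leq2^{3wS^2}$. By \eqref{eq:poly} and \eqref{eq:height-z},
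$$h(\Delta)\leq3wS^2\log2+24C_0wS^2\leq27C_0wS^2.$$

On the other hand, for $s<S$ the polynomial $\binom Xsf(X)$ has degree less than $2S$. Hence the column $\bigl(\binom xsf(x)\bigr)_x$ is a linear combination of the first $2S$ columns. Subtracting these combinations from the last $S$ columns gives $\Delta=\Phi((z_x-f(x))_x)$. By \eqref{eq:close} and homogeneity,
$$|\Delta|\leq\|\Phi\|\bigl(4^{wS}e^{-\eps w^2S}\bigr)^S\leq2^{5wS^2}e^{-\eps w^2S^2}.$$

Liouville's inequality $\log|\Delta|\geq-Dh(\Delta)$, divided by $wS^2$, now yields
$$\eps w\leq5\log2+27DC_0<31DC_0.$$
This contradicts the choice of $w$. Theorem \ref{th:approx}, and with it Theorem \ref{th:finiteness}, is proved. \qed

\begin{remark}
Dirichlet's theorem gives $K\ll e^{w^2}$, so $\kappa(\eps)\leq\exp(O(\eps^{-2}))$. The bound $N$ obtained in this way is a tower of exponentials of height about $k+\ell$. This is all that Theorem \ref{th:finiteness} asks for, but it is of no use for numerical work such as \cite[Theorem 3]{Z}, which we do not revisit.
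\end{remark}

\section{Proof of Theorem \ref{th:Numeration}}\label{Sec:Numeration}

We use the following special case of the theorem of Baker and W\"ustholz \cite{BW}. Let $y_1,y_2,y_3$ be positive elements of a real number field of degree $D$, let $B\geq3$, and let $q_1,q_2,q_3$ be integers with $|q_i|\leq B$. If $\Lambda=\sum_i q_i\log y_i\neq0$, then
\begin{equation}\label{eq:BW}
\log|\Lambda|\geq-C(D)\,(\log B)\prod_{i=1}^3\max\{1,h(y_i)\}
\end{equation}
with an effectively computable $C(D)$.

Keep the notation of Section \ref{Sec:Deduction}. Let $t$, $T$ and $\gamma$ be as in Lemma \ref{lem:gap}, and put $\omega=\gamma\alpha^{-n}\beta^m$. We claim that $T\leq C_2t\log n$ for a constant $C_2\geq1$. If $|\omega-1|\geq1/2$, then Lemma \ref{lem:gap} gives $T\ll t$. If $\omega=1$, then Theorem \ref{th:approx} with $\eps=1$ gives $T\leq n\ll t$. In the remaining case
$$\Lambda=\log\omega=\log|\gamma|-n\log|\alpha|+m\log|\beta|$$
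satisfies $0<|\Lambda|\leq2|\omega-1|\leq2e^{C_1t-cT}$, and the claim follows from \eqref{eq:BW}, since $m\ll n$ and $h(\gamma)\ll t$.

Multiplying these $r\leq M-1$ inequalities gives $n\leq(C_2\log n)^{M-1}$. Thus $y=n^{1/(M-1)}$ satisfies $y\leq C_2M\log y$. From $\log y\leq\sqrt y$ we get $y\leq(C_2M)^2$, and therefore
$$y\leq2C_2M\log(C_2M)\ll M\log M.$$
As $m\ll n$, this proves the first assertion.

For the second, equate the two expansions of $x$. This is an equation \eqref{eq:main} with $U=G$, $V=G'$ and $k+\ell\leq M$. Its coefficients admit dominance because all terms are positive. They are bounded by $\sup_nG_{n+1}/G_n$ and $\sup_nG'_{n+1}/G'_n$ respectively, and these suprema are effectively bounded by \eqref{eq:growth}. Since $\log x\ll n_1+1$, the second assertion follows from the first. \qed

\end{document}
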